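\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{Construction}[thm]{Construction}
\numberwithin{equation}{section}

\begin{document}

\title[Lipschitz normal embeddings of conjugacy classes]{Lipschitz normal embeddings of conjugacy classes and Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14B05, 15A21; Secondary 14M15, 14P10, 17B08}
\keywords{Lipschitz normal embeddings; Conjugacy classes; Nilpotent orbits; Schubert varieties}

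\begin{abstract}
A subset of a Euclidean space is Lipschitz normally embedded if its length metric is bi-Lipschitz equivalent to the ambient metric. We determine the complex matrices whose conjugacy class has Lipschitz normally embedded closure: they are those at which some quadratic polynomial takes a value of rank at most one. We also prove that Schubert varieties are Lipschitz normally embedded in every cominuscule Grassmannian, and that this fails for complete flags in $\C^n$ when $n\geq 6$.
\end{abstract}

\maketitle

\section{Introduction}
A closed semialgebraic set $X\subset\C^N$ carries two distances. The \textit{outer distance} is $\|x-y\|$, and the \textit{inner distance} $d_X(x,y)$ is the infimum of the lengths of the paths joining $x$ and $y$ in $X$. Following L. Birbrair and T. Mostowski \cite{BM00}, $X$ is called \textit{Lipschitz normally embedded}, LN for short, if there is a constant $L$ such that
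\begin{equation}\label{ln}
d_X(x,y)\leq L\|x-y\|\quad\text{for all } x,y\in X.
\end{equation}

Much is known in small dimension. A complex curve germ is LN exactly when its branches are smooth with distinct tangents. W. Neumann, H. M. Pedersen and A. Pichon proved that a rational surface singularity is LN exactly when it is minimal \cite{NPP20}. In any dimension, A. Fernandes and J. E. Sampaio showed that the tangent cones of an LN set are LN and generically reduced \cite{FS19}. Beyond surfaces, however, few families of LN varieties are known. We refer to \cite{FP23} for a survey.

The basic higher dimensional examples are varieties of matrices. The determinantal hypersurface was treated by K. U. Katz, M. G. Katz, D. Kerner and Y. Liokumovich \cite{KKKL18}. Then Kerner, Pedersen and M. A. S. Ruas proved that the varieties of rectangular, symmetric or skew-symmetric matrices of bounded rank are LN \cite{KPR18}. Over $\C$ these are the orbit closures for the actions $A\mapsto gAh$ and $A\mapsto gAg^t$. For the remaining classical action, conjugation, the problem of deciding which orbit closures are LN was to our knowledge open. We solve it completely. Theorems \ref{pos} and \ref{neg} together give the following:

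\begin{thm}\label{A}
Let $A$ be a complex $n\times n$ matrix, and let $X_A$ be the closure of its conjugacy class. Then $X_A$ is Lipschitz normally embedded if and only if there is a polynomial $q$ of degree two such that
$$\rank q(A)\leq 1.$$
In this case (\ref{ln}) holds with a constant depending only on $n$.

In particular, the closure of the nilpotent orbit with Jordan blocks of sizes $\lambda_1\geq\lambda_2\geq\cdots$ is LN if and only if $\lambda_1\leq 3$ and $\lambda_2\leq 2$, and the cone of all nilpotent matrices is LN if and only if $n\leq 3$.
\end{thm}

The property is global. For instance, the class of a $4\times 4$ matrix with distinct eigenvalues is smooth and closed, but it is not LN.

\begin{Remark}
The threshold in Theorem \ref{A} is invisible in codimension two, where the singularities of nilpotent orbit closures of matrices are Kleinian of type $A$, hence LN by \cite{NPP20}. On the negative side, the closest earlier work concerns the tangent cones of the full nilpotent cone. These are null cones of centralizers \cite{PPY07} and need not be reduced \cite{Ya09}, which in view of \cite{FS19} already suggests a failure for large nilpotent cones. Our proofs do not use these results.
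\end{Remark}

Determinantal varieties are also affine charts of Schubert varieties in ordinary, Lagrangian and orthogonal Grassmannians. So it is natural to ask how far the theorem of \cite{KPR18} extends in this direction. Propositions \ref{comin} and \ref{flag} can be summarized as follows:

\begin{thm}\label{B}
Every Schubert variety in a cominuscule Grassmannian is Lipschitz normally embedded. For every $n\geq 6$ the variety of complete flags in $\C^n$ contains a Schubert variety of codimension three which is not Lipschitz normally embedded.
\end{thm}

The first part of Theorem \ref{B} comes from an induction on strata whose transversal slices are cones, of the kind used in \cite{KKKL18}, \cite{KPR18}. This method does not reach Theorem \ref{A}, since slices to nilpotent orbits are only weighted homogeneous. Instead, we write $X_A$ as a set of corners of $(n+1)\times(n+1)$ matrices satisfying a quadratic equation. We then run an induction over Puiseux series in which different blocks of the matrix are measured at different scales.

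Our constant is not explicit. We do not treat adjoint orbits of other groups, nor do we classify the LN Schubert varieties of complete flags.

\subsection*{Organization of the paper}
In Section \ref{s2} we treat cominuscule Schubert varieties, the case in which all slices are cones. In Section \ref{s3} we translate (\ref{ln}) into a connectedness property and prove the lemmas needed to check it. Sections \ref{s4} and \ref{s5} contain the two implications of Theorem \ref{A}. In Section \ref{s6} we construct the Schubert variety which is not LN.

\section{Cominuscule Schubert varieties}\label{s2}
\begin{Definition}
We say that $X$ is \textit{LN at a point} if (\ref{ln}) holds, for some $L$, for all $x,y\in X$ close to that point. A projective variety is LN if it is LN at each of its points.
\end{Definition}

Short paths stay near their endpoints. So being LN at a point depends only on the germ, and it is unaffected by holomorphic changes of coordinates and by products with smooth germs. For a projective variety the definition is equivalent, by compactness, to (\ref{ln}) for the Fubini--Study metric. The next lemma is well known, see \cite{KPR18}.

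\begin{Lemma}\label{cone}
A closed cone $X\subset\C^N$ which is LN at every non-zero point is LN.
\end{Lemma}
\begin{proof}
By compactness there are $c,L>0$ such that (\ref{ln}) holds when $\|x\|=1$ and $\|x-y\|\leq c$. By homogeneity we may assume $\|y\|\leq\|x\|=1$. If $\|x-y\|>c$ the path through the vertex has length at most $2<2c^{-1}\|x-y\|$.
\end{proof}

Let $G$ be a simple group, and let $T\subset B\subset P$ be a maximal torus, a Borel subgroup and a maximal parabolic subgroup. The variety $G/P$ is \textit{cominuscule} if the unipotent radical of $P$ is abelian.

\begin{Proposition}\label{comin}
Every Schubert variety $X$ in a cominuscule $G/P$ is LN.
\end{Proposition}
\begin{proof}
We prove that $X$ is LN along each $B$-orbit $Bv\subset X$ by descending induction on the dimension of the orbit. Here $v$ is the $T$-fixed point of the orbit, and it is enough to work at $v$.

The translate of the big cell centered at $v$ identifies, via the exponential, with an abelian Lie algebra $\mathfrak u$, on which a one-parameter subgroup of $T$ acts by homotheties. Write $\mathfrak u=\mathfrak u^+\oplus\mathfrak u^-$ according to the signs of the roots. The subgroup $\exp(\mathfrak u^+)\subset B$ acts by translations, and $Bv=\mathfrak u^+$. Hence $X\cap\mathfrak u=\mathfrak u^+\times S$, where $S\subset\mathfrak u^-$ is a cone.

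The $B$-orbit of a non-zero point of $S$ differs from $Bv$ and has $v$ in its closure, so it has larger dimension. By induction $S$ is LN at its non-zero points, and we conclude by Lemma \ref{cone}.
\end{proof}

\section{Paths and balls over Puiseux series}\label{s3}
Let $R$ be the real closed field of real Puiseux series in a positive infinitesimal $\delta$, and let $K=R[\sqrt{-1}]$. We denote by $\|\cdot\|$ the $R$-valued Euclidean norm. We denote by $|\cdot|$ the non-archimedean absolute value of $K$, with $|\delta|<1$ and valuation ring $\cO$. For a vector or a matrix, $|\cdot|$ is the largest absolute value of an entry. Thus $|fg|=|f||g|$ for a column $f$ and a row $g$.

A \textit{ball} is a set $\{x:|x-x^0|\leq\rho\}$ with $\rho\in|K|$, possibly zero. Balls are convex, and each of their points is a center. A \textit{path} is a continuous semialgebraic map defined on $[0,1]\subset R$. A subset of $K^N$ is \textit{connected} if any two of its points are joined by a path inside it.

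Balls are connected, and so are the subsets of $K^*$ given by upper and lower bounds on $|\cdot|$. The group $GL_n(\cO)$ is connected too, since a segment joins each element to its reduction in $GL_n(\C)$.

The following criterion is a variant of the arc criterion of \cite{BM18}.

\begin{Proposition}\label{crit}
Let $Y_s\subset X_s\subset\C^N$ be semialgebraic families with parameter $s\in\C^k$. The following are equivalent:
\begin{itemize}
\item[(a)] there is $L$ such that $d_{X_s}(x,y)\leq L\|x-y\|$ for all $s\in\C^k$ and $x,y\in Y_s$;
\item[(b)] for all $s\in K^k$, any $x,y\in Y_s(K)$ are joined by a path in $X_s(K)\cap\{z:|z-x|\leq|y-x|\}$.
\end{itemize}
\end{Proposition}
\begin{proof}
Let $P(C)$ be the statement that, for all $s$, any $x,y\in Y_s$ are joined by a semialgebraic path in $X_s\cap\{z:\|z-x\|\leq C\|y-x\|\}$. By semialgebraic triviality \cite[Theorem 9.3.2]{BCR98}, it is expressed by the same first order formula over $\mathbb R$ and over $R$.

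Two points in one connected component of the intersection of a semialgebraic set with a Euclidean ball of radius $\rho$ are joined in it by a path of length at most $c\rho$. Here $c$ depends only on the dimension and on the number and degrees of the defining polynomials \cite[Theorem 4.12]{YC04}. Hence (a) holds if and only if $P(C)$ holds over $\mathbb R$ for some real $C$.

In that case $P(C)$ holds over $R$, which gives (b). Conversely, (b) implies $P(\delta^{-1})$ over $R$. So the sentence ``$P(C)$ for some $C$'' is true over $R$, and therefore over $\mathbb R$.
\end{proof}

We will need two facts on products of balls.

\begin{Lemma}\label{prod}
Let $D,D_1,D_2\subset K$ be balls, the last two of radii $\rho_1,\rho_2>0$. Then $E=D_1D_2$ is a ball of radius at least $\rho_1\rho_2$. Furthermore, let $S\subset K^N$ and let $\mu$ be a polynomial on $K^N$. If $S'=\{s\in S:\mu(s)\in D-E\}$ is connected then so is
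$$\{(s,\xi,\eta)\in S\times D_1\times D_2:\mu(s)+\xi\eta\in D\}.$$
\end{Lemma}
\begin{proof}
We first show that the multiplication $m:D_1\times D_2\to E$ has a linear section $\sigma$ and connected fibers. Set $\theta_i=\rho_i/\max_{D_i}|\cdot|\leq 1$, and assume $\theta_1\leq\theta_2$.

If $\theta_1<1$ then $U=\{s:|s-1|\leq\theta_1\}$ is a group, $D_1=cU$ for some $c$ with $|c|>\rho_1$, and $UD_2=D_2$. So $E=cD_2$, we take $\sigma(e)=(c,e/c)$, and the fiber over $e$ is $\{(\xi,e/\xi):\xi\in D_1\}$.

If $\theta_1=1$ we may rescale so that $D_1=D_2=E=\cO$, and take $\sigma(e)=(1,e)$. A point $(\xi,\eta)$ with $\xi\neq 0$ is joined in its fiber to $(1,\xi\eta)$ by moving the first coordinate in $\{s:|\xi|\leq|s|\leq 1\}$. A point $(0,\eta)$ is joined to $(1,0)$ through $(0,0)$.

Therefore the preimage under $m$ of any ball is connected, and the set in the statement maps onto $S'$ with connected fibers. It remains to find a polynomial section of this projection. If the radius of $D$ is at least that of $E$, any constant $(\xi,\eta)\in D_1\times D_2$ gives one. Otherwise we fix $d\in D$ and use $\sigma(d-\mu(s))$.
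\end{proof}

\begin{Lemma}\label{rk1}
Let $\cD_1$ be a ball of columns and $\cD_2$ a ball of rows, of radii $\alpha,\beta>0$, and set $R_i=\max_{\cD_i}|\cdot|$. Let $t\in|K^*|$, and let $(f,g),(f',g')\in\cD_1\times\cD_2$ satisfy $|fg-f'g'|\leq t$. Then there are balls $\cD_i'\subset\cD_i$, of radii $\alpha',\beta'>0$, such that:
\begin{itemize}
\item[(i)] $|f''g''-f'g'|\leq t$ for all $(f'',g'')\in\cD_1'\times\cD_2'$;
\item[(ii)] each of the two pairs can be moved to $\cD_1'\times\cD_2'$ by a path in $\cD_1\times\cD_2$ consisting of rescalings $(sf,s^{-1}g)$, respectively $(sf',s^{-1}g')$;
\item[(iii)] if $\alpha\beta\geq t^2$, $\alpha\geq tR_1$, $\beta\geq tR_2$ and $|f'g'|\leq 1$ then $\alpha'\beta'\geq t^2$.
\end{itemize}
\end{Lemma}
\begin{proof}
Consider the set of $s\in K^*$ with $(sf,s^{-1}g)\in\cD_1\times\cD_2$. It is a ball centered at $1$ if $|f|>\alpha$ or $|g|>\beta$, and otherwise it is given by bounds on $|s|$. So it is connected, and for (ii) we only need to find one suitable $s$.

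Assume $|f'g'|>t$. Take the balls centered at $f'$ and $g'$ of radii
$$\alpha'=\min(\alpha,t/|g'|),\qquad\beta'=\min(\beta,t/|f'|).$$
Since $\alpha'<|f'|$ and $\beta'<|g'|$ we get (i), and (iii) follows by looking at the four possible products. If $\alpha'=\alpha$ and $\beta'=\beta$ then (ii) is trivial. Otherwise, by symmetry, let $\beta'=t/|f'|$. Choose $i,j$ with $|f'_i|=|f'|$ and $|g'_j|=|g'|$. Then $|f_ig|=|f'g'|=|fg|$, so $|f_i|=|f|$. Set $s=f'_i/f_i$, $f^*=sf$ and $g^*=s^{-1}g$. The $i$-th row of $fg-f'g'$ gives $|g^*-g'|\leq\beta'$. The $j$-th column then gives $|f^*-f'|\leq t/|g'|$. Since $|f^*-f|=|f_i'-f_i|\leq\alpha$, we get $(f^*,g^*)\in\cD_1'\times\cD_2'$.

Now assume $|f'g'|\leq t$, so that $|fg|\leq t$. By symmetry we may assume that either $0\notin\cD_1$, or both balls contain $0$. Take $\cD_1'=\cD_1$ and $\cD_2'=\cD_2\cap\{g'':|g''|\leq t/R_1\}$. In the first case $|f|=|f'|=R_1$, and both pairs already lie in $\cD_1'\times\cD_2'$. In the second case $R_1=\alpha$, and a pair with $|g|>t/\alpha$ is moved there by any $s$ with $|s|=\alpha|g|/t$. In both cases $\beta'=\min(\beta,t/R_1)$, and (i), (iii) are clear.
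\end{proof}

Finally, we make explicit the retraction onto a standard transversal slice to a square-zero matrix, compare \cite{MV03}.

\begin{Construction}\label{slice}
Write $n\times n$ matrices in blocks $A_{ij}$ of sizes $p,p,n-2p$, and let $\cS_p$ be the affine space of matrices
\begin{equation}\label{Sp}
\begin{pmatrix}0&w&u\\ 1&x&0\\ 0&v&y\end{pmatrix}.
\end{equation}
If $A_{21}$ is invertible, set
$$h(A)=\begin{pmatrix}1&A_{11}&-A_{21}^{-1}A_{23}\\ 0&A_{21}&0\\ 0&A_{31}&1\end{pmatrix}.$$
The matrix $A$ maps the first block column of $h(A)$ to the second one, and it maps the third one to vectors with zero middle block. Hence $h(A)^{-1}Ah(A)\in\cS_p$. Moreover, if $|A-A^0|\leq t<1$ for some $A^0\in\cS_p$ then $|h(A)-1|\leq t$. In particular $h=1$ on $\cS_p$.
\end{Construction}

\section{Corners of quadratic matrices}\label{s4}
For a scalar $a$, let $Z_{m,r}(a)$ be the variety of $m\times m$ matrices $M$ such that
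$$M^2=aM,\qquad\rank M\leq r,\qquad\tr M=ra.$$

\begin{Lemma}\label{split}
Let $e$ be a column and $\phi$ a row with $\phi e=0$ and $\phi Me\neq 0$. Then $M\in Z_{m,r}(a)$ if and only if $(M^2-aM)e=0$, $\phi(M^2-aM)=0$, and the endomorphism induced by $M$ on $K^m/\langle e,Me\rangle$ lies in $Z_{m-2,r-1}(a)$.
\end{Lemma}
\begin{proof}
Under the two vanishing conditions, $\langle e,Me\rangle$ and $\ker\phi\cap\ker\phi M$ are complementary invariant subspaces. On the first one $M$ has rank one and trace $a$.
\end{proof}

We write a matrix of size $n+1$ as
$$M=\begin{pmatrix}A&f\\ g&\tau\end{pmatrix},$$
and we call the $n\times n$ block $A$ its \textit{corner}. A \textit{box} of radii $(t,\alpha,\beta,\gamma)$ is a product of balls
$$|A-A^0|\leq t,\qquad|f-f^0|\leq\alpha,\qquad|g-g^0|\leq\beta,\qquad|\tau-\tau^0|\leq\gamma.$$
The following is the main technical result of the paper.

\begin{Proposition}\label{box}
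Let $a\in K$. If $t>0$ and $\alpha\beta\geq t^2$ then the intersection $T$ of $Z_{n+1,r}(a)$ with a box of radii $(t,\alpha,\beta,\gamma)$ is connected.
\end{Proposition}
\begin{proof}
We argue by induction on $n$, and we take the center $M^0$ of the box in $T$. For $a\neq 0$ the map $M\mapsto a-M$ exchanges $r$ and $n+1-r$, and for $a=0$ the rank is at most $(n+1)/2$. So we may assume $r\leq(n+1)/2$. If $n=0$ or $r=0$ then $T$ is a point, so let $n,r\geq 1$. On $T$ we have
\begin{equation}\label{rel}
fg=aA-A^2,\qquad\tau=ra-\tr A.
\end{equation}
In particular we may assume $\gamma\leq t$. The statement is invariant under transposition and under conjugation by $GL_n(\cO)$. Rescaling $M$ and $a$, we normalize $\max(|A^0|,t)=1$.

\smallskip
\textit{Step 1: the case $n=1$.} Here $T$ is given by $A^2-aA+fg=0$, with $f,g$ in their balls and $A$ in a ball $S$ of radius at most $t$. By Lemma \ref{prod} it is enough to see that $\{A\in S:A^2-aA\in-E\}$ is connected, where $E$ is a ball of radius $\rho\geq t^2$. Writing $A=A^0+s$ we have $|s^2|\leq\rho$. So the condition reads $|(2A^0-a)s|\leq\rho$, and it defines a ball.

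From now on $n\geq 2$, and hence $r<n$.

\smallskip
\textit{Step 2: the case $|a|>1$.} If $r\geq 2$ then the $a$-eigenspace of $M^0$ meets $K^n$ non-trivially. So $a$ is an eigenvalue of $A^0$, which contradicts $|A^0|\leq 1$. Thus $r=1$. On $T$ we have $|\tau|=|a|$, and
$$M=\begin{pmatrix}k\\ 1\end{pmatrix}\begin{pmatrix}g&\tau\end{pmatrix},\qquad k=f/\tau,\qquad\tau=a-gk.$$
Since $|f^0||g^0|\leq|a|$ and $\alpha\beta\geq t^2$, up to transposition we have $t|f^0|\leq\alpha|a|$. Then the identity $f-f^0=(k-k^0)\tau+k^0(\tau-\tau^0)$ shows that $T$ is parametrized by the pairs $(k,g)$ with
$$|k-k^0|\leq\alpha/|a|,\qquad|g-g^0|\leq\beta,\qquad|kg-A^0|\leq t,\qquad|gk-g^0k^0|\leq\gamma.$$
By Lemma \ref{rk1} any two such pairs can be moved, inside this set, to a product of balls on which the first three conditions hold. There the last condition says that $\sum g_ik_i$ lies in a ball. This defines a connected set, by applying Lemma \ref{prod} $n$ times.

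From now on $|a|\leq 1$. By (\ref{rel}) we have $|A|,|\tau|,|fg|\leq 1$ on $T$.

\smallskip
\textit{Step 3: the cases $t|f^0|>\alpha$, $t|g^0|>\beta$ and $t=1$.} We claim that $T_\kappa=T\cap\{f=\kappa e_1\}$ is connected whenever $|\kappa|\beta\geq t$. By Lemma \ref{split}, with $e=e_{n+1}$ and $\phi=e_1^t$, the points of $Z_{n+1,r}(a)$ with $f=\kappa e_1$ are given by
$$A=\begin{pmatrix}a-\tau&\ell\\ 0&B\end{pmatrix},\qquad B\in Z_{n-1,r-1}(a),\qquad g=\kappa^{-1}e_1^t(aA-A^2).$$
When $A$ moves in its ball, $g$ changes by at most $t/|\kappa|\leq\beta$. So $T_\kappa$, if non-empty, is the product of a ball for $\tau$, a ball for $\ell$, and the intersection of $Z_{n-1,r-1}(a)$ with a ball. The claim follows by induction.

Assume $t|f^0|>\alpha$. After conjugation $f^0=\kappa e_1$, and $|\kappa|\beta>\alpha\beta/t\geq t$. For $M\in T$ and $s\in[0,1]$ set $h_s=1+s\kappa^{-1}(f-f^0)e_1^t$. Then $|h_s-1|\leq\alpha/|\kappa|<t$ and $|g|\leq 1/|\kappa|$. So along the path $(h_s^{-1}Ah_s,\,h_s^{-1}f,\,gh_s,\,\tau)$ the first three blocks change by at most $t$, $\alpha$ and $t/|\kappa|\leq\beta$. This path joins $M$ to $T_\kappa$ in $T$. The case $t|g^0|>\beta$ follows by transposition.

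Now assume $t=1$, $|f^0|\leq\alpha$ and $|g^0|\leq\beta$. Then the balls for $A,f,g$ are centered at zero, and $T$ is stable under $GL_n(\cO)$. Fix $\kappa$ with $|\kappa|=\alpha$. If $f\neq 0$ we rescale $(f,g)$ to $(sf,s^{-1}g)$ until $|sf|=\alpha$, and then we reach $T_\kappa$ by a path in $GL_n(\cO)$.

If $f=0$ then $\tau\in\{0,a\}$. We shrink $g$ to zero, and when $a=0$ we also shrink $A$ to zero. Now $a-\tau$ is an eigenvalue of $A$; for $a\neq 0$ this is because $1\leq r\leq n$. Moving $f$ from zero to a small eigenvector for this eigenvalue we stay in $T$, and we are back to the case $f\neq 0$.

\smallskip
\textit{Step 4: the case $t<1$, $t|f^0|\leq\alpha$ and $t|g^0|\leq\beta$.} Here $|A^0|=1$, and $A^0$ is singular since $r<n$. So the reduction of $A^0$ is not a scalar matrix, and after conjugation its $(2,1)$ entry is a unit. By Construction \ref{slice} we may assume $A^0\in\cS_1$. The group $\{h:|h-1|\leq t\}$ is a ball, and it preserves $T$ by our inequalities. So, again by Construction \ref{slice}, every point of $T$ is joined in $T$ to a point of $T_1=T\cap\{A\in\cS_1\}$.

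Write $A$ as in (\ref{Sp}), and write $f=(f_1,\xi,f_3)^t$ and $g=(\eta,g_2,g_3)$ in the same blocks. We apply Lemma \ref{split} with $e=e_1$ and $\phi=e_2^t$. It shows that $M\in Z_{n+1,r}(a)$ if and only if
$$M'=\begin{pmatrix}y&f_3\\ g_3&\tau'\end{pmatrix}\in Z_{n-1,r-1}(a),\qquad\text{where }\tau'=\tau-\xi\eta,$$
and
$$x=a-\xi\eta,\quad u=-\xi g_3,\quad v=-f_3\eta,\quad w=\xi\eta\tau',\quad f_1=-\xi\tau',\quad g_2=(a-\tau)\eta.$$
So $(M',\xi,\eta)\in Z_{n-1,r-1}(a)\times K^2$ are free parameters. Set $\tilde f=(\xi,f_3)^t$ and $\tilde g=(\eta,g_3)$. Then
$$\tilde f\tilde g=\begin{pmatrix}a-x&-u\\ -v&ay-y^2\end{pmatrix}.$$
Therefore $T_1$ is given by
\begin{equation}\label{T1}
|y-y^0|\leq t,\quad|\tilde f-\tilde f^0|\leq\alpha,\quad|\tilde g-\tilde g^0|\leq\beta,\quad|\tilde f\tilde g-\tilde f^0\tilde g^0|\leq t,\quad|\tau'+\xi\eta-\tau^0|\leq\gamma.
\end{equation}
Indeed, under (\ref{T1}) the scalars $\xi\eta,\tau,\tau'$ lie in $\cO$ and change by at most $t$. This gives the condition on $w$. It also gives those on $f_1$ and $g_2$, because $t|\xi|\leq\alpha$ and $t|\eta|\leq\beta$.

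Rescaling $(\tilde f,\tilde g)$ to $(s\tilde f,s^{-1}\tilde g)$ conjugates $M'$, and it fixes $y$, $\tau'$ and $\tilde f\tilde g$. So by Lemma \ref{rk1} any two points of $T_1$ can be moved in $T_1$ to a subset of $T_1$ of the form
$$|y-y^0|\leq t,\qquad\tilde f\in\cD_1',\qquad\tilde g\in\cD_2',\qquad|\tau'+\xi\eta-\tau^0|\leq\gamma.$$
The hypotheses of Lemma \ref{rk1}(iii) hold, so $\alpha'\beta'\geq t^2$. Each $\cD_i'$ is a product of balls, one for each coordinate. Hence, by Lemma \ref{prod}, this subset is connected provided that the intersection of $Z_{n-1,r-1}(a)$ with a box of radii $(t,\alpha',\beta',\gamma')$ is connected, for a certain $\gamma'$. This is true by induction.
\end{proof}

To pass from corners to conjugacy classes we use the description of their closures due to H. Kraft and C. Procesi \cite{KP79} in the nilpotent case, and to W. Crawley-Boevey \cite[Theorem 2.1]{CB04} in general. We need the following special case.

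\begin{Remark}\label{CB}
Let $A$ be a complex $n\times n$ matrix with $A(A-a)(A-c)=0$, $\rank A=r$ and $\rank A(A-a)=1$. Then $B\in X_A$ if and only if there are linear maps $\phi:\C^n\to\C^r$, $\psi:\C^r\to\C^n$, $\phi':\C^r\to\C$ and $\psi':\C\to\C^r$ such that
$$B=\psi\phi,\qquad\phi\psi-\psi'\phi'=a,\qquad\phi'\psi'=c-a.$$
\end{Remark}

\begin{thm}\label{pos}
If $\rank q(A)\leq 1$ for a polynomial $q$ of degree two then $X_A$ is LN, with a constant depending only on $n$.
\end{thm}
\begin{proof}
Adding a scalar to $A$, we may assume $q(z)=z(z-a)$. Let $r=\rank A$. If $q(A)=0$ then $X_A=Z_{n,r}(a)$. A ball is a box with four equal radii, so we conclude by Propositions \ref{box} and \ref{crit}, with $a$ as parameter.

If $q(A)$ has rank one, its image is an eigenline of $A$, with eigenvalue $c$ say, and Remark \ref{CB} applies. The points of $Z_{n+1,r}(a)$ are exactly the products $\Psi\Phi$ of maps $\Phi:\C^{n+1}\to\C^r$ and $\Psi:\C^r\to\C^{n+1}$ with $\Phi\Psi=a$. Writing $\Psi=\binom{\psi}{\phi'}$ and $\Phi=(\phi,-\psi')$, we see that $X_A$ is the set of corners of the matrices of $Z_{n+1,r}(a)$ with $\tau=a-c$.

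For each $r$ these sets of corners form a semialgebraic family with parameters $a,c$. Take $a,c\in K$ and two distinct corners $B,B'$ over $K$, and lift them to matrices $M,M'$. These lie in a common box with $t=|B-B'|$, $\gamma=0$, and $\alpha,\beta$ large. By Proposition \ref{box} they are joined by a path of $Z_{n+1,r}(a)$ in this box. The corners of this path verify condition (b) of Proposition \ref{crit}.
\end{proof}

\section{Conjugacy classes which are not normally embedded}\label{s5}
For $p=1,2$ and $n\geq 2p+2$ we define sets of $n\times n$ matrices $Y_p\subset X_p$ as follows:
\begin{itemize}
\item[-] $X_1$ is the nilpotent cone, and $X_2=\{B:B^3=0\}$;
\item[-] $Y_p$ consists of the matrices of $X_p$ of the form $B\oplus 0$, with $B$ of size $2p+2$.
\end{itemize}

\begin{Remark}\label{eqs}
We work out the equations of $X_p\cap\cS_p$. For $p=1$ the characteristic polynomial of (\ref{Sp}) is
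\begin{equation}\label{char}
(z^2-xz-w)\det(z-y)-u\adj(z-y)v.
\end{equation}
For $p=2$ the cube of (\ref{Sp}) vanishes if and only if its first and third block columns do. This amounts to
\begin{equation}\label{cube}
w=-x^2,\qquad uv=x^3,\qquad vu=-y^3,\qquad uy=-xu,\qquad yv=-vx.
\end{equation}
\end{Remark}

We will take $y$ close to a Jordan block, with two nearby eigenvalues. The equations then force $u$ to be concentrated on one eigenvalue and $v$ on the other. The two possible choices give points which are close in the outer distance only.

\begin{Proposition}\label{obs}
There is no constant $L$ such that $d_{X_p}(B,B')\leq L\|B-B'\|$ for all $B,B'\in Y_p$.
\end{Proposition}
\begin{proof}
We show that condition (b) of Proposition \ref{crit} fails. We write $O(\delta^j)$ for a matrix with entries in $\delta^j\cO$. Set
$$N=\begin{pmatrix}0&1\\ \delta^2&0\end{pmatrix},\qquad N_\pm=N\pm\delta=\begin{pmatrix}1\\ \pm\delta\end{pmatrix}\begin{pmatrix}\pm\delta&1\end{pmatrix},\qquad c_\pm=-\delta^{21}(1\pm\delta)^{5-p}.$$

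We first construct two points. To scalars $u_\pm,v_\pm$ with $u_\pm v_\pm=c_\pm$ we attach a matrix (\ref{Sp}) of size $2p+2$, with $y=\delta^7(1+N)$. For $p=1$ take
$$u=\left(\frac{u_++u_-}{2},\ \frac{u_+-u_-}{2\delta}\right),\qquad v=\left(\frac{v_+-v_-}{2\delta},\ \frac{v_++v_-}{2}\right)^t.$$
Then $uN_\pm v=c_\pm$, which says that $z^4+u\adj(z-y)v$ vanishes at both eigenvalues of $y$. We define $z^2-xz-w$ as its quotient by $\det(z-y)$. This quotient depends only on $y$, and by (\ref{char}) the matrix is nilpotent. For $p=2$ take $x=-y$, $w=-x^2$ and
$$u=\frac{u_++u_-}{2}+\frac{u_+-u_-}{2\delta}N,\qquad v=\frac{v_++v_-}{2}+\frac{v_+-v_-}{2\delta}N.$$
These matrices have eigenvalues $u_\pm$ and $v_\pm$ on the eigenlines of $N$, so (\ref{cube}) holds.

Adding a zero block, we get points $B,B'\in Y_p(K)\cap\cS_p$ from the two choices
$$(u_+,u_-,v_+,v_-)=\left(\delta^{10},-\frac{c_-}{\delta^{10}},\frac{c_+}{\delta^{10}},-\delta^{10}\right),\qquad\left(\frac{c_+}{\delta^{10}},-\delta^{10},\delta^{10},-\frac{c_-}{\delta^{10}}\right).$$
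For both choices $u_+-u_-$ and $v_+-v_-$ are $\delta^{10}+O(\delta^{11})$. Hence $B-B'=O(\delta^{10})$, and at both points $|u|=|v|=|\delta|^9$.

Assume that $B$ and $B'$ are joined by a path of $X_p(K)$ whose points are $B+O(\delta^{10})$. By Construction \ref{slice} we may assume that the path lies in $\cS_p$. Along it $y=\delta^7\Theta$, where
$$\Theta=\big((1+N)\oplus 0\big)+O(\delta^3)$$
has size $k=n-2p$. We have $\delta^{-2}\det(1+\delta s-\Theta)\equiv s^2-1$ modulo $\delta\cO[s]$. By Hensel's lemma $\Theta$ has simple eigenvalues $z_\pm=1\pm\delta+O(\delta^2)$. Each $z_\pm$ is the only eigenvalue within Euclidean distance $\delta/2$ of $1\pm\delta$, so it is a continuous semialgebraic function along the path. The matrices
$$Q_\pm=z_\pm^{2-k}\adj(z_\pm-\Theta)=(N_\pm\oplus 0)+O(\delta^2)$$
have rank one and $|Q_\pm|=1$, and they are polynomials in $\Theta$ with coefficients in $\cO$. We claim that
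\begin{equation}\label{small}
|uQ_\pm|\,|Q_\pm v|=|uQ_\pm v|\leq|\delta|^{21}.
\end{equation}
The equality holds since $Q_\pm$ is the product of a column and a row of absolute value one. For $p=1$, evaluating (\ref{char}) at $\delta^7z_\pm$ gives $uQ_\pm v=-\delta^{21}z_\pm^4$. For $p=2$, by (\ref{cube}) we have $uF(\Theta)v=F(-\delta^{-7}x)x^3$ for every $F\in\cO[z]$, and $x=O(\delta^7)$. This proves (\ref{small}).

On the other hand, $Q_+-Q_-=2\delta(1_2\oplus 0)+O(\delta^2)$. Up to $O(\delta^{10})$, the blocks $u$ and $v$ are those of $B$, which involve only the first two of the $k$ coordinates. Thus
\begin{equation}\label{large}
|uQ_+-uQ_-|=|Q_+v-Q_-v|=|\delta|^{10}.
\end{equation}

At the endpoints $|uQ_\pm|=|u_\pm|$. So the continuous semialgebraic function $\|uQ_+\|-\|uQ_-\|$ is positive at $B$ and negative at $B'$, and it vanishes at some point of the path. At that point $|uQ_+|=|uQ_-|$, and by (\ref{large}) both are at least $|\delta|^{10}$. Then (\ref{small}) gives $|Q_\pm v|\leq|\delta|^{11}$, which contradicts (\ref{large}).
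\end{proof}

The general case follows by passing to the cone at infinity, as is done for tangent cones in \cite{FS19}.

\begin{thm}\label{neg}
If $\rank q(A)\geq 2$ for every polynomial $q$ of degree two then $X_A$ is not LN.
\end{thm}
\begin{proof}
Let $F_1,F_2,\dots$ be the invariant factors of $A$, with $F_{i+1}$ dividing $F_i$, and set $\lambda_i=\deg F_i$. If $\lambda_1\leq 2$ then a quadratic polynomial annihilates $A$. If $\lambda_1=3$ and $\lambda_2\leq 2$ then a quadratic $q$ with $F_2\mid q\mid F_1$ has $\rank q(A)=1$. So either $\lambda_1\geq 4$, and we set $p=1$, or $\lambda_1=\lambda_2=3$, and we set $p=2$.

For real $s>0$ the matrix $sA$ is conjugate to the direct sum of the companion matrices of the polynomials $s^{\lambda_i}F_i(z/s)$. As $s\to 0$ this sum tends to a nilpotent matrix of Jordan type $\lambda$. The matrices whose distance from $sX_A$ tends to zero form a closed set, stable under conjugation. By the dominance order on nilpotent orbits, this set contains $Y_p$.

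Assume that $X_A$ satisfies (\ref{ln}). Then so does $sX_A$, with the same $L$. Given $B,B'\in Y_p$, choose $B_s,B_s'\in sX_A$ converging to them, and join these by paths in $sX_A$ of length at most $L\|B_s-B_s'\|+s$. By the Arzel\`a--Ascoli theorem a subsequence converges to a path from $B$ to $B'$ of length at most $L\|B-B'\|$. The polynomial $s^{\lambda_1}F_1(z/s)$ annihilates $sX_A$ and tends to $z^{\lambda_1}$, so the limit path lies in $X_p$. This contradicts Proposition \ref{obs}.
\end{proof}

For nilpotent $A$ the smallest rank of $q(A)$ is $\rank A^2=\sum_i\max(\lambda_i-2,0)$. This gives the last part of Theorem \ref{A}.

\section{Schubert varieties of complete flags}\label{s6}
Let $B^-,B\subset GL_n$ be the groups of lower and upper triangular matrices, and let $\Delta_k$ be the top left $k\times k$ minor. The minor $\Delta_k$ vanishes on $B^-\pi B$ exactly when $\pi\geq s_k$ in the Bruhat order, where $s_k$ is the $k$-th simple transposition, and otherwise it has no zero there. Since $s_1,s_3,s_5$ commute, a permutation is above all three if and only if it is above their product. Hence, for $n\geq 6$,
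$$X=\{\Delta_1=\Delta_3=\Delta_5=0\}=\overline{B^-s_1s_3s_5B/B}\subset GL_n/B$$
is a Schubert variety of codimension three.

\begin{Proposition}\label{flag}
The Schubert variety $X$ is not LN.
\end{Proposition}
\begin{proof}
Set
$$D(d)=(1)\oplus\begin{pmatrix}d&1\\ 1&0\end{pmatrix}\oplus(1).$$
Since $n\geq 6$ there is a permutation matrix whose top left $5\times 5$ block is $(0)\oplus D(0)$. Up to smooth factors, the germ of $X$ at this point is the germ of the variety $W$ of $5\times 5$ matrices
$$\begin{pmatrix}0&b\\ c&D\end{pmatrix}\quad\text{with }\Delta_3=\Delta_5=0.$$
For $D$ near $D(0)$, Gaussian elimination gives a lower triangular $P(D)$ and an upper triangular $U(D)$ such that $P(D)DU(D)$ has the form $D(d)$. These matrices are holomorphic in $D$, and they are the identity when $D$ already has this form. So $W$ retracts holomorphically, near our point, onto the locus $W_0$ where $D=D(d)$ for some $d$. Such a retraction is locally Lipschitz, so it is enough to show that $W_0$ is not LN at $b=c=0$, $d=0$.

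The equations of $W_0$ are
$$b_2c_2+db_1c_1=0,\qquad b_1c_1+b_2c_3+b_3c_2-db_3c_3+b_4c_4=0.$$
For small real $\epsilon>0$ consider the two points of $W_0$ given by
$$d=b_1=c_1=0,\qquad b_3=c_3=\epsilon,\qquad b_4=c_4=\epsilon^2,\qquad(b_2,c_2)=(-\epsilon^3,0)\ \text{ or }\ (0,-\epsilon^3).$$
If $W_0$ were LN at the origin, they would be joined in $W_0$ by a path of length $O(\epsilon^3)$. Along this path the functions $\sigma=b_2c_3$ and $\sigma'=b_3c_2$ satisfy
$$\sigma+\sigma'=-\epsilon^4+O(\epsilon^5),\qquad\sigma\sigma'=-db_1c_1b_3c_3=O(\epsilon^{11}).$$
Now $\sigma'$ vanishes at one endpoint and $\sigma$ at the other, so they have the same modulus at some point. There both are $O(\epsilon^{11/2})$, which contradicts the estimate on their sum.
\end{proof}

\end{document}
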